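\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}

\title{On strong diamagnetism without symmetry -- attractive potentials, magnetic Dirichlet to Neumann operators and a convex counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the spectrum of a magnetic operator depends on the strength $B$ of a constant field, when no symmetry is available. We first show that, for an arbitrary attractive potential or measure, the ground state energy is monotone in $B$ from the moment it reaches $-B$ in the plane, or $0$ in space. The partial sums of the Birman--Schwinger eigenvalues are monotone in the same range, and for them the planar threshold is optimal. It follows that strong diamagnetism holds at every field for the two-sided Dirichlet to Neumann operator (D-to-N map) of any closed Lipschitz curve or surface. It also holds for the exterior D-to-N map of every flat obstacle of $\R^3$ normal to the field. Finally, we prove that it fails for the exterior D-to-N map of a convex body, namely a long circular cylinder.
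\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about strong diamagnetism, that is, the monotonicity of a ground state energy with respect to the strength of the magnetic field. Let $d\in\{2,3\}$, and write the points of $\R^3$ as $(x_1,x_2,z)$. For $B>0$ we set
\begin{equation}
A_B=\tfrac B2(-x_2,x_1),\qquad h_B[u]=\int_{\R^d}|(D-A_B)u|^2\,dx,\qquad D=-i\nabla,
\end{equation}
where $A_B$ has third component $0$ if $d=3$. We denote by $\cH_B\subset L^2(\R^d)$ the domain of this form and by $H_B\ge B$ the associated operator.

The diamagnetic inequality compares a field with the zero field (see \cite{EO} for the D-to-N map). Comparing two non-zero fields is much harder, and monotonicity can fail because of flux effects of Little--Parks type \cite{Er,FPS}. Some comparison results for variable fields are given in \cite{LT,Er,LRW}. For the Neumann Laplacian on a smooth planar domain, monotonicity holds at large fields \cite{FH}. Strong field asymptotics for the D-to-N map are obtained in \cite{HKN1,HKN2}.

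The results that we know for all strengths of a constant field rely on rotational symmetry. Avron, Herbst and Simon \cite{AHS3} treated axially symmetric potentials which increase with the distance to the axis. Helffer and Nicoleau treated the D-to-N map on the disk \cite{HN1} and on its exterior \cite{HN2}. Recently, L\'ena and Sundqvist \cite{LS} settled the case of the Neumann Laplacian on the disk. The last three proofs follow the crossings of the angular momentum branches by means of confluent hypergeometric functions. One would like to know whether a general mechanism lies behind such statements, and how far they extend.

Our first result needs no symmetry at all. We call a non-zero positive Radon measure $\mu$ on $\R^d$ \emph{admissible} if, for each $\epsilon>0$, there is $C_\epsilon$ such that
\begin{equation}\label{adm}
\int|u|^2\,d\mu\le\epsilon\|\nabla u\|^2+C_\epsilon\|u\|^2,\qquad u\in C_c^\infty(\R^d).
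\end{equation}
Examples are bounded densities, sums of Coulomb potentials in $\R^3$, and the surface measure of a compact Lipschitz hypersurface. The ground state energy of $H_B-\mu$ is
\begin{equation}
\lambda(B)=\inf_{\|u\|=1}\Big(h_B[u]-\int|u|^2\,d\mu\Big).
\end{equation}

\begin{thm}\label{main}
Let $\mu$ be admissible and let $B_0>0$. Assume that
$$\lambda(B_0)\ge-B_0\quad\text{if } d=2,\qquad\qquad \lambda(B_0)\ge0\quad\text{if } d=3.$$
Then $\lambda$ is non-decreasing on $[B_0,+\infty)$, and for every $B\ge B_0$,
\begin{equation}\label{slope}
\liminf_{t\to0^+}\frac{\lambda(B+t)-\lambda(B)}t\ \ge\ \frac{\lambda(B)+(3-d)B}{3B-\lambda(B)}.
\end{equation}
The monotonicity is strict if $d=2$, or if $\lambda(B_0)>0$.
\end{thm}

Some lower bound on $\lambda$ is necessary. Indeed, let $\mu$ be $\beta$ times the arc length on a circle. By \cite{EY}, $\lambda(B)+\beta^2/4$ converges as $\beta\to+\infty$ to a non-constant periodic function of $B$. Theorem \ref{main} says that these oscillations can only occur at energies below $-B$, whatever the shape of the well. Taking $d\mu=(\sup V-V)\,dx$ and using $H_B\ge B$, we obtain an explicit range of fields.

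\begin{coro}
Let $V\in L^\infty(\R^d;\R)$ and $M=\sup V-\inf V$. Then $\inf\sigma(H_B+V)$ is strictly increasing for $B>M/2$ if $d=2$, and for $B>M$ if $d=3$.
\end{coro}

The second result involves the whole spectrum. For $E<B$, let $\kappa_1(B,E)\ge\kappa_2(B,E)\ge\dots$ be the max-min values of the quotient
$$\frac{\int|u|^2\,d\mu}{h_B[u]-E\|u\|^2}.$$

\begin{thm}\label{sums}
Let $\mu$ be admissible, $B_0>0$ and $-(3-d)B_0\le E<B_0$. For every $k\ge1$, the map
$$B\mapsto\kappa_1(B,E)+\dots+\kappa_k(B,E)$$
is non-increasing on $[B_0,+\infty)$. It is strictly decreasing if $\mu$ has compact support. If $d=2$ and $E<-B_0$, monotonicity fails for suitable $\mu$ and $k$.
\end{thm}

The energy $E=0$ is allowed for all fields, and this is the energy at which D-to-N maps are defined. Let $\Gamma$ be the boundary of a bounded Lipschitz open set of $\R^d$, and let $\Lambda^{\rm int}_B$ and $\Lambda^{\rm ext}_B$ be the magnetic D-to-N maps of its two sides. Their sum is the two-sided D-to-N map, which governs $\delta$-interactions on $\Gamma$ (see \cite{BEHL}). For a compact obstacle $K\subset\R^3$, the ground state energy of the exterior D-to-N map is
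\begin{equation}
\sigma^{\rm ext}(B,K)=\inf_u\frac{\int_{\R^3\setminus K}|(D-A_B)u|^2\,dx}{\int_{\partial K}|u|^2\,dS}.
\end{equation}
We call $K$ \emph{flat} if it is the closure of a bounded Lipschitz open subset of the plane $\{z=0\}$. In that case $\partial K$ consists of the two faces of $K$, on which $u$ may have different traces.

\begin{coro}\label{dn}
\begin{enumerate}
\item[(i)] Let $\sigma_1(B)\le\sigma_2(B)\le\dots$ be the eigenvalues of $\Lambda_B^{\rm int}+\Lambda_B^{\rm ext}$. For every $k$, the sum $\sum_{j\le k}\sigma_j(B)^{-1}$ is strictly decreasing on $(0,+\infty)$. In particular, $\sigma_1$ is strictly increasing on $(0,+\infty)$.
\item[(ii)] For every flat obstacle $K$, the map $B\mapsto\sigma^{\rm ext}(B,K)$ is strictly increasing on $(0,+\infty)$.
\end{enumerate}
\end{coro}

There is no condition on the topology: $K$ may be a thin ring or a grid. Consider now the convex cylinders
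$$K_L=\{x_1^2+x_2^2\le1,\ |z|\le L\}.$$
Strong diamagnetism holds for $L=0$ by Corollary \ref{dn}. It also holds for $L=\infty$, which is the planar problem of \cite{HN2}. It fails in between.

\begin{thm}\label{counter}
For every $B_0>0$ there is $L_0$ with the following property. If $L\ge L_0$, there exist $B'>B>B_0$ such that $\sigma^{\rm ext}(B',K_L)<\sigma^{\rm ext}(B,K_L)$.
\end{thm}

We do not settle the one-sided problem for general planar domains; see Section \ref{last}.

Theorems \ref{main} and \ref{sums} come from a single operator inequality. If the Green function for the field $B$ is multiplied by the normalized kernel of the lowest Landau level for the field $B'-B$, it acquires the phase of the field $B'$. We show that this product dominates the Green function for the field $B'$. In dimension three, a Gaussian factor in $z$ is needed as well. Two ingredients are known in other contexts. The product of an operator kernel with a correlation kernel lowers the partial sums of eigenvalues (see \cite{BS} for matrices). The negative binomial law of Lemma \ref{amp} is that of the quantum-limited amplifier (see \cite{ISS}).

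\section{Generalities on attractive measures and D-to-N maps}

Let $\mu$ be admissible. We apply \eqref{adm} to $|u|$, after mollification, and use the diamagnetic inequality. This shows that $\|\nabla u\|^2$ may be replaced by $h_B[u]$. Hence the restriction map extends from the dense subspace $C_c^\infty$ to a bounded operator $\tau:\cH_B\to L^2(\mu)$. Its range is dense, so $\tau^*:L^2(\mu)\to\cH_B^*$ is injective. If $\mu$ has compact support, then $\tau$ is compact, by \eqref{adm} and Rellich's theorem. Points have zero capacity, so $\mu$ has no atoms and $L^2(\mu)$ is infinite-dimensional.

We always have $\lambda(B)<B$. For $d=2$, test with $u=e^{-B(x_1^2+x_2^2)/4}$, which satisfies $H_Bu=Bu$. For $d=3$, multiply this function by $e^{-\epsilon z^2}$ and let $\epsilon\to0$. Then $h_B[u]-B\|u\|^2$ tends to $0$, while $\int|u|^2d\mu$ increases.

For $E<B$ we regard $(H_B-E)^{-1}$ as a map from $\cH_B^*$ to $\cH_B$, and we set
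\begin{equation}
T_{B,E}=\tau(H_B-E)^{-1}\tau^*\quad\text{on } L^2(\mu).
\end{equation}
The max-min values of this bounded positive operator are the $\kappa_j(B,E)$. In particular,
\begin{equation}\label{BS}
\lambda(B)\ge E\iff\kappa_1(B,E)\le1.
\end{equation}
We use Ky Fan's principle in the form
\begin{equation}\label{KF}
\sum_{j\le k}\kappa_j(B,E)=\sup\big\{\tr(QT_{B,E}):\ 0\le Q\le1,\ \tr Q=k\big\}.
\end{equation}
The supremum is attained when $T_{B,E}$ is compact.

Suppose now that $\mu$ is the surface measure of $\Gamma$. For $g\in L^2(\Gamma)$, the function $u=H_B^{-1}\tau^*g$ solves $H_Bu=0$ on both sides of $\Gamma$, and its two outward magnetic normal derivatives add up to $g$. Therefore
\begin{equation}\label{two}
T_{B,0}=(\Lambda_B^{\rm int}+\Lambda_B^{\rm ext})^{-1},\qquad \kappa_j(B,0)=\sigma_j(B)^{-1}.
\end{equation}

Suppose next that $K$ is flat, and let $\mu$ be twice the area measure on $K$. Then
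\begin{equation}\label{flat}
\sigma^{\rm ext}(B,K)=\kappa_1(B,0)^{-1}.
\end{equation}
The inequality $\le$ holds because the elements of $\cH_B$ are test functions on $\R^3\setminus K$. Conversely, let $u$ be such a test function, with traces $u_\pm$ on the two faces. Let $u^\pm\in\cH_B$ be the even extension in $z$ of its restriction to $\{\pm z>0\}$. Since $A_B$ is horizontal and independent of $z$,
$$2\int_{\R^3\setminus K}|(D-A_B)u|^2=h_B[u^+]+h_B[u^-]\ge\frac2{\kappa_1(B,0)}\int_K\big(|u_+|^2+|u_-|^2\big).$$

\section{Constant magnetic field in the plane and outside the disk -- Reminder}

In the plane we write $H_B=B(2N_B+1)$ and $N_B=\sum_{n\ge0}n\,\Pi_n^B$, where the $\Pi_n^B$ are the Landau projections. We identify $x,y\in\R^2$ with $\zeta,\zeta'\in\mathbb C$. By Mehler's formula \cite{AHS1}, for $0<q<1$ the operator $q^{N_B}$ has the kernel
\begin{equation}\label{mehler}
\frac B{2\pi(1-q)}\exp\Big(-\frac B4\,\frac{1+q}{1-q}\,|\zeta-\zeta'|^2+\frac{iB}2\operatorname{Im}(\zeta\overline{\zeta'})\Big).
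\end{equation}
In $\R^3$ we have $H_B=B(2N_B+1)+D_z^2$, and the two terms commute.

The remainder of this section is used only for Theorem \ref{counter}. For $m\in\mathbb Z$ and $\varepsilon>-B$, put $v_m(r)=m/r-Br/2$ and
\begin{equation}
s_m(B,\varepsilon)=\min_{f(1)=1}\int_1^\infty\big(f'^2+(v_m^2+\varepsilon)f^2\big)\,r\,dr.
\end{equation}
The minimizer $f_m$ is the positive solution, with Gaussian decay, of
\begin{equation}\label{ode}
(rf')'=r(v_m^2+\varepsilon)f,\qquad f(1)=1.
\end{equation}
We have $s_m=-f_m'(1)$. The function $s_m$ is real-analytic in $(B,\varepsilon)$ and strictly increasing in $\varepsilon$. The numbers $s_m(B,0)$ are the magnetic Steklov eigenvalues of the exterior of the unit disk, denoted by $\check\lambda_m(B/2)$ in \cite{HN2}.

\begin{prop}[{\cite[Section 4.4]{HN2}}]\label{HN}
There is a strictly increasing sequence $(B_n)_{n\ge1}$, tending to $+\infty$, such that $s_{n-1}(B,0)-s_n(B,0)$ is negative for $B<B_n$ and positive for $B>B_n$. Moreover,
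$$s_n(B_n,0)=n-\frac{B_n}2\sim\alpha\sqrt{B_n/2}\quad\text{as } n\to+\infty,\qquad\alpha=0.7649\dots$$
\end{prop}

We also have $s_m\ge s_0$ for $m<0$, because $v_m^2\ge v_0^2$. Hence, for each $n\ge2$, there is $c>0$ such that, for $B$ near $B_n$,
\begin{equation}\label{others}
\inf_{m\ne n-1,\,n}s_m(B,0)=\min\big(s_{n-2}(B,0),s_{n+1}(B,0)\big)\ge s_n(B_n,0)+c.
\end{equation}

\section{Comparison of two magnetic fields}

\subsection{A multiplier which raises the field}

Fix $0<B<B'$ and put $\delta=B'-B$. Let $\gamma>0$ if $d=3$, and $\gamma=0$ if $d=2$. We consider the countable family $(\varphi_j)$ formed by the functions
$$\frac{(\delta/2)^{i/2}\zeta^i}{\sqrt{i!}}\,e^{-\delta|\zeta|^2/4}\cdot\frac{\gamma^{l/2}z^l}{\sqrt{l!}}\,e^{-\gamma z^2/2},\qquad i,l=0,1,2,\dots$$
The second factor is omitted if $d=2$. Summing the exponential series gives
\begin{equation}\label{corr}
\sum_j\varphi_j(x)\overline{\varphi_j(y)}=\exp\Big(-\frac\delta4|\zeta-\zeta'|^2+\frac{\sqrt{-1}\,\delta}2\operatorname{Im}(\zeta\overline{\zeta'})-\frac\gamma2(z-z')^2\Big).
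\end{equation}
Evaluating this kernel and its mixed derivatives on the diagonal, we find
\begin{equation}\label{norms}
\sum_j|\varphi_j|^2=1,\qquad\sum_j|(D-A_\delta)\varphi_j|^2=\delta+\gamma.
\end{equation}
For a sequence $w=(w_j)$ of functions, set $Sw=\sum_j\varphi_jw_j$. We have
$$(D-A_{B'})Sw=\sum_j\varphi_j(D-A_B)w_j+\sum_jw_j(D-A_\delta)\varphi_j.$$
By \eqref{norms} and the Cauchy--Schwarz inequality, $S$ is bounded from $\ell^2(L^2)$ to $L^2$, and from $\ell^2(\cH_B)$ to $\cH_{B'}$. By density,
\begin{equation}\label{trace}
\tau Sw=\sum_j\varphi_j\,\tau w_j,\qquad w\in\ell^2(\cH_B).
\end{equation}
For a bounded operator $X$ on $L^2(\R^d)$ we define
$$\Phi(X)=\sum_j\varphi_jX\overline{\varphi_j}=S(X\otimes1)S^*.$$
This operation multiplies integral kernels by \eqref{corr}, and it is strongly continuous on bounded sets.

For $0<\eta\le1$ and $n\ge m\ge0$, let
$$P_{mn}(\eta)=\binom nm\eta^{m+1}(1-\eta)^{n-m},$$
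and let $P_{mn}=0$ for $n<m$. Then
\begin{equation}\label{gen}
\sum_nP_{mn}(\eta)\,q^{n+1}=\Big(\frac{\eta q}{1-(1-\eta)q}\Big)^{m+1},\qquad
\eta\,\partial_\eta P_{mn}=(n+1)P_{mn}-nP_{m,n-1}.
\end{equation}
Below, $Z$ is a standard Gaussian variable and $\mathbb E$ is the expectation. When $d=2$, the variable $p$ is equal to $0$ and $D_z$ is absent.

\begin{lemma}\label{amp}
Let $F(n,p)$ be bounded, and integrable in $p$ for each $n$ if $d=3$. Then $\Phi\big(F(N_B,D_z)\big)=\widetilde F(N_{B'},D_z)$, where
$$\widetilde F(m,p)=\sum_nP_{mn}(B/B')\,\mathbb E\,F(n,p+\sqrt\gamma\,Z).$$
\end{lemma}

\begin{proof}
Suppose first that $d=2$. Put $\eta=B/B'$ and $q'=\eta q/(1-(1-\eta)q)$. Then $Bq/(1-q)=B'q'/(1-q')$, which gives
$$B\,\frac{1+q}{1-q}+\delta=B'\,\frac{1+q'}{1-q'},\qquad\frac B{1-q}=\frac{q'}q\,\frac{B'}{1-q'}.$$
So the product of \eqref{mehler} and \eqref{corr} is again a Mehler kernel, and
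$$\Phi\big(q^{N_B+1}\big)=(q')^{N_{B'}+1}.$$
Comparing the powers of $q$ by means of \eqref{gen}, we get $\Phi(\Pi_n^B)=\sum_mP_{mn}(\eta)\Pi_m^{B'}$. It remains to multiply by $F(n)$ and sum over $n$.

If $d=3$, we apply $\Phi$ to $\Pi_n^B\otimes F(n,D_z)$. The convolution kernel of $F(n,D_z)$ is multiplied by $e^{-\gamma(z-z')^2/2}$. This replaces $F(n,p)$ by $\mathbb EF(n,p+\sqrt\gamma Z)$, and we sum over $n$ as before.
\end{proof}

\subsection{The comparison inequality}

For $e<1$ we set
$$\theta_d(e)=\frac{e+3-d}{3-e}.$$

\begin{prop}\label{key}
Let $E\in C^1([B,B'])$ satisfy $E(s)<s$ and $E'(s)\le\theta_d(E(s)/s)$ for all $s$. Then, for a suitable $\gamma$ and every non-zero $f\in\cH_{B'}^*$,
\begin{equation}\label{keyineq}
\big\langle f,(H_{B'}-E(B'))^{-1}f\big\rangle<\sum_j\big\langle\overline{\varphi_j}f,(H_B-E(B))^{-1}\overline{\varphi_j}f\big\rangle.
\end{equation}
\end{prop}

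\begin{proof}
Put $e(s)=E(s)/s$. Let $\varrho(s)=1/(2(3-e(s)))$ if $d=3$, and $\varrho=0$ if $d=2$. Define $\gamma(s)=2\int_s^{B'}\varrho$, and choose $\gamma=\gamma(B)$. For $s\in[B,B']$ we introduce
\begin{align*}
F_s(n,p)&=\frac1{(2n+1)s+p^2-E(s)},\\
U_s(m,p)&=\sum_nP_{mn}(s/B')\,\mathbb E\,F_s\big(n,p+\sqrt{\gamma(s)}\,Z\big).
\end{align*}
Thus $U_{B'}=F_{B'}$ is the symbol of $(H_{B'}-E(B'))^{-1}$. By Lemma \ref{amp}, $U_B$ is the symbol of $\Phi\big((H_B-E(B))^{-1}\big)$. We show that $U_s$ is strictly decreasing in $s$.

The functions $F_s$, $\partial_sF_s$, $\partial_pF_s$ and $\partial_p^2F_s$ are uniformly bounded, and $P_{mn}$ decays geometrically in $n$. We may therefore differentiate term by term. The second identity in \eqref{gen} and the heat equation give, for $s<B'$,
\begin{equation}\label{dU}
-\partial_sU_s(m,p)=\sum_nP_{mn}(s/B')\,\mathbb E\,R_s\big(n,p+\sqrt{\gamma(s)}\,Z\big),
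\end{equation}
where
$$R_s(n,p)=-\partial_sF_s(n,p)+\frac{n+1}s\big(F_s(n+1,p)-F_s(n,p)\big)+\varrho\,\partial_p^2F_s(n,p).$$
Write $a=2n+1$, $t=p^2/s$ and $F=F_s(n,p)$. The three terms of $R_s$ are
$$(a-E')F^2,\qquad-(a+1)\frac{a+t-e}{a+2+t-e}F^2,\qquad\varrho\Big(\frac{8t}{a+t-e}-2\Big)F^2.$$
Hence
\begin{equation}\label{R}
\frac{R_s}{F^2}=-1-E'+\frac{2(a+1)}{a+2+t-e}+\varrho\Big(6-\frac{8(a-e)}{a+t-e}\Big).
\end{equation}
Since $e<1$, we have
\begin{equation}\label{elem}
\frac{2(a+1)}{a+2-e}\ge\frac4{3-e},
\end{equation}
with strict inequality if $n\ge1$.

If $d=2$, then $t=\varrho=0$, and \eqref{R}--\eqref{elem} give $R_s/F^2\ge\theta_2(e)-E'\ge0$.

If $d=3$, then $6\varrho-1=\theta_3(e)$ and $8\varrho=4/(3-e)$. Moreover,
$$\frac{a+t-e}{a+2+t-e}\ge\frac{a-e}{a+2-e}.$$
It follows that
$$\frac{R_s}{F^2}\ge\theta_3(e)-E'+\frac{a-e}{a+t-e}\Big(\frac{2(a+1)}{a+2-e}-\frac4{3-e}\Big)\ge0.$$

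In both dimensions $R_s\ge0$, and $R_s>0$ for $n\ge1$. For $s<B'$, the weights $P_{mn}(s/B')$ are positive for all $n\ge m$. So \eqref{dU} is positive, and $U_B>F_{B'}$ everywhere.

In the joint spectral representation of $(N_{B'},D_z)$, the space $\cH^*_{B'}$ is the $L^2$ space with weight $F_{B'}$. The right-hand side of \eqref{keyineq} is a continuous quadratic form on $\cH_{B'}^*$, because $S$ is bounded. On the dense subspace $L^2(\R^d)$ it is given by the multiplier $U_B$. It is therefore given by $U_B$ on all of $\cH_{B'}^*$, and \eqref{keyineq} follows.
\end{proof}

\begin{prop}\label{maj}
Under the assumptions of Proposition \ref{key}, for every admissible $\mu$ and every $k\ge1$,
$$\sum_{j\le k}\kappa_j(B',E(B'))\le\sum_{j\le k}\kappa_j(B,E(B)).$$
The inequality is strict if $\mu$ has compact support.
\end{prop}

\begin{proof}
Let $T=T_{B,E(B)}$ and $T'=T_{B',E(B')}$. For a non-zero $g\in L^2(\mu)$, we apply \eqref{keyineq} to $f=\tau^*g\ne0$. By \eqref{trace}, $\overline{\varphi_j}f=\tau^*(\overline{\varphi_j}g)$, and so
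$$\langle g,T'g\rangle<\sum_j\langle\overline{\varphi_j}g,T\overline{\varphi_j}g\rangle.$$
Let $0\le Q\le1$ have trace $k$, and put $\widetilde Q=\sum_j\overline{\varphi_j}Q\varphi_j$. Diagonalizing $Q$, we get $\tr(QT')<\tr(\widetilde QT)$. Since $\sum_j|\varphi_j|^2=1$, we also have $0\le\widetilde Q\le1$ and $\tr\widetilde Q=k$. We conclude by \eqref{KF}. If $\mu$ has compact support, the supremum for $T'$ is attained, which gives the strict inequality.
\end{proof}

\subsection{Application to strong diamagnetism}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ solve
$$E'(s)=\theta_d(E(s)/s),\qquad E(B_0)=\lambda(B_0).$$
Then $e=E/s$ satisfies $se'=\theta_d(e)-e$, and $-(3-d)\le e(B_0)<1$. We have
$$\theta_2(e)-e=\frac{(1-e)^2}{3-e},\qquad\theta_3(e)-e=-\frac{e(2-e)}{3-e}.$$
Thus the solution exists for all $s\ge B_0$, and $e$ stays in $[-(3-d),1)$. Consequently $E$ is non-decreasing. It is strictly increasing unless $d=3$ and $\lambda(B_0)=0$.

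By \eqref{BS}, $\kappa_1(B_0,E(B_0))\le1$. Proposition \ref{maj} gives $\kappa_1(B,E(B))\le1$ for $B>B_0$, that is, $\lambda(B)\ge E(B)$. This proves \eqref{slope} at $B_0$, as well as $\lambda(B)\ge\lambda(B_0)$, with strict inequality in the stated cases. It also shows that the hypothesis of the theorem holds at every $B\ge B_0$. We may thus repeat the argument with $B$ in place of $B_0$.
\end{proof}

\begin{proof}[Proof of the monotonicity in Theorem \ref{sums}, and of Corollary \ref{dn}]
If $-(3-d)B_0\le E<B_0$, then $\theta_d(E/s)\ge0$ for all $s\ge B_0$. So Proposition \ref{maj} applies to the constant function $E$. For $E=0$, the number $B_0>0$ is arbitrary, and the corollary follows from \eqref{two} and \eqref{flat}.
\end{proof}

\subsection{Optimality of the planar threshold}

We now prove the last assertion of Theorem \ref{sums}. Let $d=2$, $B=B_0$ and $E<-B$. Then $-E(3B-E)>(B-E)^2$. For $B'>B$ close to $B$, it follows that
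\begin{equation}\label{gap}
\frac{B'}{B'-E}-\frac B{B-E}=\frac{-E\,(B'-B)}{(B-E)(B'-E)}>\frac{B'-B}{3B-E}.
\end{equation}
Let $\mu$ be the Lebesgue measure on the disk $\mathcal D$ of radius $R$ centered at $0$, where $B'R^2/2=k$. We have
$$(H_B-E)^{-1}\le\frac1{3B-E}+\Big(\frac1{B-E}-\frac1{3B-E}\Big)\Pi_0^B,\qquad\tr(1_{\mathcal D}\Pi_0^B1_{\mathcal D})=\frac{kB}{B'}.$$
By \eqref{KF},
$$\sum_{j\le k}\kappa_j(B,E)\le\frac k{B'}\Big(\frac B{B-E}+\frac{B'-B}{3B-E}\Big).$$
On the other hand, $(H_{B'}-E)^{-1}\ge(B'-E)^{-1}\Pi_0^{B'}$. Let $Y$ be a Poisson variable of mean $k$. Using the basis $\zeta^me^{-B'|\zeta|^2/4}$, we see that the non-zero eigenvalues of $1_{\mathcal D}\Pi_0^{B'}1_{\mathcal D}$ are the probabilities $\mathbb P(Y>m)$, $m\ge0$. The first $k$ of them add up to
$$\mathbb E\min(Y,k)=k-\tfrac12\mathbb E|Y-k|\ge k-\tfrac12\sqrt k.$$
Hence
$$\sum_{j\le k}\kappa_j(B',E)\ge\frac{k-\frac12\sqrt k}{B'-E}.$$
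By \eqref{gap}, this exceeds the sum at $B$ when $k$ is large.\qed

\section{The exterior of a long cylinder}

In the plane, the active branch $s_n(\cdot,0)$ has slope exactly zero at the crossing point $B_n$. On $K_L$, the confinement in $z$ adds an energy $\varepsilon\approx(\pi/2L)^2$. We show that this makes the slope negative just after the crossing.

\subsection{Intersection points in the presence of a mass}

\begin{lemma}\label{ident}
Let $n\ge1$. Write $s=s_n(B,\varepsilon)$, $v=n-B/2$ and $I=\int_1^\infty f_n^2\,r\,dr$. Then
\begin{align}
(s_{n-1}-s)(v+B-s)&=(s-v)(s+v-1)-\varepsilon,\label{id1}\\
2B\,\partial_Bs&=s^2-v^2-\varepsilon(1+2I).\label{id2}
\end{align}
\end{lemma}

\begin{proof}
We use the ladder operator of the magnetic translations, as is done in \cite{LS} for the Neumann problem in the disk. The operator $2\partial_\zeta+B\bar\zeta/2$ commutes with $H_B$. Hence $g=f_n'+(n/r+Br/2)f_n$ is a decaying solution of the differential equation in \eqref{ode} with $m=n-1$, and $g'(1)=-s_{n-1}\,g(1)$. From the equation for $f_n$ we compute
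$$g(1)=v+B-s,\qquad g'(1)=s+v^2+\varepsilon-v-(v+B)s.$$
This gives \eqref{id1}.

Next, we multiply \eqref{ode} by $2rf_n'$ and integrate by parts. Since $(rv_n)'=-Br$, we get
$$s^2=v^2+\varepsilon+2\varepsilon I-2B\int_1^\infty rv_n\,f_n^2\,r\,dr.$$
The Feynman--Hellmann formula reads $\partial_Bs=-\int_1^\infty rv_nf_n^2\,r\,dr$, and \eqref{id2} follows.
\end{proof}

\begin{lemma}\label{sign}
Let $s_*$ and $I_*$ be the values of $s$ and $I$ at $(B,\varepsilon)=(B_n,0)$. If $n$ is large, then
$$\tfrac12<s_*<\sqrt{B_n},\qquad2I_*(2s_*-1)>1.$$
\end{lemma}

\begin{proof}
The first statement follows from Proposition \ref{HN}. Let $J=\int_1^\infty v_n^2f_n^2\,r\,dr$, so that $\int_1^\infty f_n'^2\,r\,dr=s_*-J$. By the Cauchy--Schwarz inequality,
$$1=-2\int_1^\infty f_nf_n'\,dr\le2\sqrt{I_*(s_*-J)}.$$
Thus $2I_*(2s_*-2J)\ge1$, and it is enough to show that $J>1/2$.

The function $rf_n'$ is negative and increasing, so $f_n(r)\ge1-s_*(r-1)$. Also $v_n(1)=s_*$ and $v_n'\ge-(s_*+B_n)$ on $[1,+\infty)$. Therefore $f_n\ge1/2$ and $v_n\ge s_*/2$ on $[1,1+t]$, where
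$$t=\min\Big(\frac1{2s_*},\ \frac{s_*}{2(s_*+B_n)}\Big).$$
Hence $J\ge s_*^2t/16$. This tends to $+\infty$ with $n$, because $s_*\sim\alpha\sqrt{B_n/2}$.
\end{proof}

From now on we fix $n\ge2$ as in Lemma \ref{sign}, with $B_n>B_0$.

\subsection{The effect of the ends}

We decompose $u=\sum_mF_m(r,z)e^{im\theta}$ in cylindrical coordinates. Then $\sigma^{\rm ext}(B,K_L)=\inf_m\sigma_m(B,L)$, where $\sigma_m(B,L)$ is the infimum over real $F$ of $\cE[F]/\mathcal B[F]$, with
\begin{align*}
\cE[F]&=\iint\big(F_r^2+F_z^2+v_m^2F^2\big)\,r\,dr\,dz,\\
\mathcal B[F]&=\int_{-L}^LF(1,z)^2\,dz+\sum_\pm\int_0^1F(r,\pm L)^2\,r\,dr.
\end{align*}
The domain of integration consists of the middle part $\{r>1,\ |z|<L\}$ and the ends $\{r>0,\ |z|>L\}$. Let $\cE_{\rm end}$ be the contribution of the ends. Their horizontal sections are whole planes, on which $H_B\ge B$. Therefore
\begin{equation}\label{end}
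\cE_{\rm end}[F]\ge\iint_{|z|>L}(F_z^2+BF^2)\,r\,dr\,dz\ge\sqrt B\sum_\pm\int_0^\infty F(r,\pm L)^2\,r\,dr.
\end{equation}
In the middle part we use the definition of $s_m(B,0)$, and we obtain
\begin{equation}\label{lower}
\sigma_m(B,L)\ge\min\big(s_m(B,0),\sqrt B\big),\qquad m\in\mathbb Z.
\end{equation}

\begin{lemma}\label{long}
Let $m\in\{n-1,n\}$. As $L\to+\infty$, uniformly for $B$ near $B_n$,
\begin{equation}\label{value}
\sigma_m(B,L)=s_m(B,\omega^2)\quad\text{with}\quad\omega=\frac\pi{2L}+\cO(L^{-2}).
\end{equation}
Moreover, there are a minimizer $F$ and a number $\ell\ge L$ such that, with $W=\partial_B(v_m^2)=Br^2/2-m$,
\begin{equation}\label{deriv}
\iint WF^2\,r\,dr\,dz=\ell\,(\partial_Bs_m)(B,\omega^2)+\cO(L^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
The constants $c,C>0$ below are independent of $L$ and $B$. Let $\varepsilon_L=(\pi/2L)^2$, and write $\sigma=\sigma_m(B,L)$. We test with $f_m(r)\cos(\pi z/2L)$, where $f_m$ is taken at $\varepsilon=\varepsilon_L$ and the function is extended by zero to the ends. Together with \eqref{lower} and Lemma \ref{sign}, this gives, for large $L$,
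$$s_m(B,0)\le\sigma\le s_m(B,\varepsilon_L)\le\sqrt B-c.$$
So $\sigma=s_m(B,\omega^2)$ for a unique $\omega\in[0,\pi/2L]$.

The form $\cE$ controls the $L^2$ norm: on the ends by \eqref{end}, and in the middle part because $v_m^2\to+\infty$ as $r\to+\infty$. The trace on $\partial K_L$ is compact. Hence a minimizer $F$ exists. Replacing it by $|F(r,z)|+|F(r,-z)|$, we may assume that it is even in $z$.

Let $\mathcal T$ be the operator in $L^2((1,\infty),r\,dr)$ associated with the form
$$\mathfrak t[g]=\int_1^\infty(g'^2+v_m^2g^2)\,r\,dr-\sigma g(1)^2.$$
Its resolvent is compact. Its lowest eigenvalue is $-\omega^2$, and the eigenfunction $f$ is $f_m$ taken at $\varepsilon=\omega^2$. This eigenvalue is simple and tends to $0$, while $(B,\sigma)$ stays in a compact set. The spectral gap and the trace inequality then give
\begin{equation}\label{coerc}
\mathfrak t[g]\ge c\int_1^\infty(1+v_m^2)g^2\,r\,dr\qquad\text{for } g\perp f.
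\end{equation}
In the middle part, $F$ solves $F_{zz}=\mathcal TF$. Since $F$ is even,
$$F=a\cos(\omega z)f(r)+g(r,z),\qquad g(\cdot,z)=\frac{\cosh(z\sqrt{\mathcal T})}{\cosh(L\sqrt{\mathcal T})}\,g(\cdot,L)\perp f.$$

We insert this in $\cE[F]-\sigma\mathcal B[F]=0$. The first term contributes $-a^2\|f\|^2\omega\sin(2\omega L)$. By \eqref{end}, the ends and the two caps contribute at least $(1-\sigma/\sqrt B)\,\cE_{\rm end}[F]$. Hence
$$\int_{-L}^L\mathfrak t[g(\cdot,z)]\,dz+c\,\cE_{\rm end}[F]\le2a^2\|f\|^2\,\omega\cos(\omega L).$$
If $a$ were zero, $F$ would vanish. We normalize $a=1$. By \eqref{end} again,
$$\cos^2(\omega L)+\|g(\cdot,L)\|^2\le C\,\cE_{\rm end}[F]\le C\omega\cos(\omega L).$$
It follows that
\begin{equation}\label{small}
\cos^2(\omega L)+\|g(\cdot,L)\|^2+\int_{-L}^L\mathfrak t[g(\cdot,z)]\,dz+\cE_{\rm end}[F]\le CL^{-2}.
\end{equation}
In particular $\omega L=\pi/2+\cO(L^{-1})$, which proves \eqref{value}.

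We turn to \eqref{deriv}. The term $\cos(\omega z)f$ gives the main term, with $\ell=\int_{-L}^L\cos^2(\omega z)\,dz\ge L$. Since $|W|\le C(1+v_m^2)$, the contributions of $g^2$ and of the ends are $\cO(L^{-2})$, by \eqref{end}, \eqref{coerc} and \eqref{small}. For the cross term we use $\|Wf\|\le C$ and
$$\|g(\cdot,z)\|\le\frac CL\,e^{-c(L-|z|)},\qquad0\le\cos(\omega z)\le\frac CL\,(1+L-|z|).$$
After integration in $z$, it is also $\cO(L^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

By Lemma \ref{sign}, we can choose $\beta$ such that
\begin{equation}\label{beta}
\frac1{2s_*-1}<\beta<\frac{1+2I_*}{2s_*}.
\end{equation}
The function $s_n(B,\varepsilon)-(n-B/2)$ vanishes at $(B_n,0)$. By \eqref{id2}, its derivative in $B$ at this point is $1/2$. The implicit function theorem gives $B(L)=B_n+\cO(L^{-2})$ such that
$$s_n(B(L),\varepsilon_L)-\big(n-B(L)/2\big)=\beta\varepsilon_L.$$
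At the point $(B(L),\varepsilon_L)$, Lemma \ref{ident} yields
\begin{align*}
B_n\,(s_{n-1}-s_n)&=\big(\beta(2s_*-1)-1\big)\varepsilon_L+\cO(\varepsilon_L^2),\\
2B_n\,\partial_Bs_n&=\big(2\beta s_*-1-2I_*\big)\varepsilon_L+\cO(\varepsilon_L^2).
\end{align*}
By \eqref{beta}, the first coefficient is positive and the second is negative. In Lemma \ref{long} we have $\omega^2=\varepsilon_L+\cO(L^{-3})$ for both values of $m$. Therefore, for large $L$ and $B=B(L)$,
$$\sigma_{n-1}(B,L)>\sigma_n(B,L),\qquad\iint WF^2\,r\,dr\,dz\le-\frac cL+\cO(L^{-2})<0,$$
where $F$ is the minimizer of Lemma \ref{long} for $m=n$. Since $\sigma_n(B,L)\to s_*$, the other sectors lie strictly above, by \eqref{others} and \eqref{lower}. Thus $\sigma^{\rm ext}(B,K_L)=\sigma_n(B,L)$.

Finally, we use $Fe^{in\theta}$ as a test function for the field $B+t$:
$$\sigma^{\rm ext}(B+t,K_L)\le\sigma^{\rm ext}(B,K_L)+\frac1{\mathcal B[F]}\iint\Big(tW+\frac{t^2r^2}4\Big)F^2\,r\,dr\,dz.$$
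The integral is finite because $r^2\le C(1+v_n^2)$, and it is negative for small $t>0$.\qed

\section{Open questions for general domains}\label{last}

Theorem \ref{sums} gives the exact planar threshold for the partial sums. For the ground state alone, the optimal constants in Theorem \ref{main} are not known, in either dimension.

The main remaining question concerns the one-sided problem in the plane. For the Neumann Laplacian on simply connected domains it is raised in \cite{LS}. We conjecture that the ground state energy of the D-to-N map is non-decreasing in $B$ on every smooth bounded simply connected planar domain, and on its exterior. Our method does not apply there, since a Neumann boundary is not an attractive measure. Section 5 shows that any proof would have to be sharp. Outside the disk, the right derivative vanishes at every crossing point, and at the crossings of large index an arbitrarily small positive $\varepsilon$ makes it negative.

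\begin{thebibliography}{99}

\bibitem{AHS1} J. Avron, I. Herbst, and B. Simon.
Schr\"odinger operators with magnetic fields. I. General interactions.
Duke Math. J. 45 (1978), 847--883.

\bibitem{AHS3} J. Avron, I. Herbst, and B. Simon.
Schr\"odinger operators with magnetic fields. III. Atoms in homogeneous magnetic field.
Comm. Math. Phys. 79 (1981), 529--572.

\bibitem{BS} R. B. Bapat and V. S. Sunder.
On majorization and Schur products.
Linear Algebra Appl. 72 (1985), 107--117.

\bibitem{BEHL} J. Behrndt, P. Exner, M. Holzmann, and V. Lotoreichik.
The Landau Hamiltonian with $\delta$-potentials supported on curves.
arXiv:1812.09145.

\bibitem{EO} A. F. M. ter Elst and E. M. Ouhabaz.
The diamagnetic inequality for the Dirichlet-to-Neumann operator.
Bull. Lond. Math. Soc. 54 (2022), 1978--1997.

\bibitem{Er} L. Erd\H{o}s.
Dia- and paramagnetism for nonhomogeneous magnetic fields.
J. Math. Phys. 38 (1997), 1289--1317.

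\bibitem{EY} P. Exner and K. Yoshitomi.
Persistent currents for 2D Schr\"odinger operator with a strong $\delta$-interaction on a loop.
arXiv:math-ph/0201020.

\bibitem{FH} S. Fournais and B. Helffer.
Strong diamagnetism for general domains and applications.
Ann. Inst. Fourier 57 (2007), 2389--2400.

\bibitem{FPS} S. Fournais and M. Persson Sundqvist.
Lack of diamagnetism and the Little--Parks effect.
Comm. Math. Phys. 337 (2015), 191--224.

\bibitem{HKN1} B. Helffer, A. Kachmar, and F. Nicoleau.
Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues in general domains.
Preprint (2025).

\bibitem{HKN2} B. Helffer, A. Kachmar, and F. Nicoleau.
Flux effects on magnetic Laplace and Steklov eigenvalues in the exterior of a disk.
arXiv:2508.18119.

\bibitem{HN1} B. Helffer and F. Nicoleau.
On the magnetic Dirichlet to Neumann operator on the disk -- strong diamagnetism and strong magnetic field limit.
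arXiv:2411.15522.

\bibitem{HN2} B. Helffer and F. Nicoleau.
On the magnetic Dirichlet to Neumann operator on the exterior of the disk -- diamagnetism, weak-magnetic field limit and flux effects.
arXiv:2503.14008.

\bibitem{ISS} J. S. Ivan, K. Sabapathy, and R. Simon.
Operator-sum representation for bosonic Gaussian channels.
arXiv:1012.4266.

\bibitem{LS} C. L\'ena and M. Sundqvist.
Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk.
arXiv:2609.08774.

\bibitem{LRW} H. Leschke, R. Ruder, and S. Warzel.
Simple diamagnetic monotonicities for Schr\"odinger operators with inhomogeneous magnetic fields of constant direction.
arXiv:quant-ph/0204042.

\bibitem{LT} M. Loss and B. Thaller.
Optimal heat kernel estimates for Schr\"odinger operators with magnetic fields in two dimensions.
Comm. Math. Phys. 186 (1997), 95--107.

\end{thebibliography}
\end{document}
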